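\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\0}{\mathbf{0}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\eps}{\epsilon}\newcommand{\dd}{\mathrm{d}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
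\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Powerful numbers and Campana points]{Sums of powerful numbers and\\ the density of Campana points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce two results on the Campana--Manin conjecture from Vojta's truncated
inequality, a proof of which has recently been announced. Every Fano Campana
orbifold over a number field has $O(B^{a+\eps})$ Campana points of height at most
$B$ on a dense open set, where $a$ is the predicted exponent. For hyperplane
arrangements and diagonal complete intersections over $\Q$ we obtain an
asymptotic formula in the whole range above the square-root barrier. In
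particular we count the primitive solutions of $z_1+\cdots+z_s=0$ in $m$-full
numbers as soon as $s\geq 2m+1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Campana point} on an orbifold $(X,D)$ is a rational point which, at each
prime, either avoids a given component of $D$ or meets it with at least a
prescribed multiplicity. The idea is due to Campana \cite{Cam} and Abramovich
\cite{Abr}. The basic examples come from \emph{$m$-full} numbers, the nonzero
integers in which every prime factor has exponent at least $m$. Pieropan, Smeets,
Tanimoto and V\'arilly-Alvarado \cite{PSTV} conjecture that a Fano orbifold has
$\sim cB^a(\log B)^{b-1}$ Campana points of height at most $B$, outside a thin
set. This is known for several classes of orbifolds with a dense group orbit
\cite{PSTV,PS,CLTT}, the constant having been revised in \cite{CLTT}.

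In the absence of a group action, the main test case is the following. Fix
integers $k,R\geq1$ and $m_1,\ldots,m_s\geq2$, and vectors
$\bc_1,\ldots,\bc_s\in\Z^R$, any $R$ of which are linearly independent. Let
\begin{equation}\label{NB}
N(B)=\#\Big\{\bz\in(\Z_{\neq0})^s_{\mathrm{prim}}:\ |\bz|\leq B,\
z_i\text{ is $m_i$-full},\ \sum_{i=1}^s\bc_iz_i^k=\0\Big\},
\end{equation}
and put $\sigma=\sum_i1/m_i$. The corresponding orbifold is Fano when
$\sigma>kR$, and then $a=\sigma-kR$. The case $k=1$ covers every arrangement of
$s$ rational hyperplanes in general position in $\PP^{s-R-1}$.

For sums of $s$ squareful numbers, Van Valckenborgh \cite{VV} found an asymptotic
formula when $s\geq5$, and Shute \cite{Shu} treated $s=4$ after removing a thin
set. The case $s=3$ is a question of Poonen \cite{Poo}. After upper bounds by
Browning and Van Valckenborgh \cite{BVV} and Heath-Brown \cite{HB}, it has just
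been settled by van Rijn \cite{vR} and by Bernert and Diao \cite{BD}, who also
repair gaps in \cite{Shu}. For higher multiplicities far more variables have been
needed. When $k=R=1$ and all $m_i=m$, Browning and Yamagishi \cite{BY} require
$s>m(m+1)$. The extension to $k\geq2$ in \cite{BBKOPW} again needs a number of
variables quadratic in $km$. We refer to \cite{ZhaX} for multihomogeneous
equations and to \cite{BV} for upper bounds when $s=3$.

The new input in \cite{BD} is Vojta's inequality with truncated counting
function, which we state in Section \ref{sec2}. It was conjectured in \cite{Voj},
and a proof has been announced by OpenAI \cite[Theorem A]{Ope}. We know that
preprint only through \cite{BD}, where a special case is used, and we have not
checked it. Our theorems need the general inequality for rational points, so we
include it as a hypothesis in their statements.

\begin{theorem}\label{main}
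Assume Vojta's inequality, and suppose that $\sigma>2kR$. Then there exists
$\delta>0$ such that
\[
N(B)=cB^{\sigma-kR}+O(B^{\sigma-kR-\delta}),
\]
where $c$ is given by \eqref{const}. We have $c>0$ if and only if
$\sum_i\bc_iz_i^k=\0$ has a solution in $(\R^\times)^s$ and, for each prime $p$, a
primitive solution in $(\Z_p\setminus\{0\})^s$ with
$\nu_p(z_i)\notin\{1,\ldots,m_i-1\}$ for all $i$.
\end{theorem}

Thus $2m+1$ variables suffice for sums of $m$-full numbers. The condition
$\sigma>2kR$ is the square-root barrier of the circle method, and in general it
cannot be relaxed without removing points. For four squareful numbers we have
$N(B)\gg B\log B$ (see \cite{BD}). For an even number $s<2m$ of $m$-full numbers,
the solutions which cancel in pairs already outnumber the main term.

Our second result has no restriction on the number of variables, the shape of the
equations or the ground field. It gives the upper bound in the conjecture, up to
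$B^\eps$, in the form proposed for rational points by Batyrev and Manin \cite{BM}.

\begin{theorem}\label{upper}
Assume Vojta's inequality. Let $(X,D)$ be a Fano Campana orbifold over a number
field, let $L$ be big and nef, and let $a$ be the exponent predicted in
\cite{PSTV}. For every $\eps>0$ there is a dense open set $U\subseteq X$
containing $O(B^{a+\eps})$ Campana points with $H_L(P)\leq B$.
\end{theorem}

We prove a stronger statement in Theorem \ref{weighted}. For ample $L$ it gives a
power saving for the points whose multiplicities are far from minimal, and so it
extends the treatment of large coefficients in \cite[Section 3]{Shu} to every
Fano orbifold. We do not determine the power of $\log B$ in Theorem \ref{upper},
and we prove no lower bound for $N(B)$ when $\sigma\leq2kR$.

The main ingredient in Theorem \ref{main} is a mean value estimate. It is sharp
apart from the $\eps$, because of the diagonal solutions. Its restriction to
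perfect $m$th powers is Hooley's Hypothesis $K^*$ \cite{Hoo}.

\begin{theorem}\label{mean}
Assume Vojta's inequality, and let $m\geq2$. The equation
\[
z_1+\cdots+z_m=z_{m+1}+\cdots+z_{2m}
\]
has $O_{m,\eps}(B^{1+\eps})$ solutions in $m$-full integers with $|z_i|\leq B$.
\end{theorem}

The proofs run as follows. In Section \ref{sec3} we start from $B^\delta$ points
and impose a random linear congruence with modulus almost $B^\delta$. A Ramsey
argument shows that the surviving points satisfy no new algebraic relation of
bounded degree. Vojta's inequality can then be applied to a long tuple of them,
where the congruence makes a large contribution. In Section \ref{sec4} we combine
this with the positivity of direct images to prove Theorem \ref{upper}. In Section
\ref{sec5} we use it instead to produce many short tangent vectors. This replaces
the equation in Theorem \ref{mean} by one that is linear in half of its variables.
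Sections \ref{sec6} and \ref{sec7} contain the circle method.

Several ideas are taken from elsewhere. Fibre powers were used to prove uniform
bounds by Caporaso, Harris and Mazur \cite{CHM}. The observation that data shared
by a long tuple is paid for only once in Vojta's inequality is credited in
\cite{BD} to \cite{Jus}, where it yields $O(n^\eps)$ representations of $n$ as a
sum of two squareful numbers. Silverman \cite{Sil} and McKinnon \cite{McK} applied
Vojta's conjecture to blow-ups, the latter in order to count points on K3
surfaces. Our tangent vectors are close to Pasten's arithmetic derivatives
\cite{Pas} and to the lattices of Peyre \cite{Pey}. Tangent spaces enter the
circle method in the work of Browning and Sawin \cite{BS,Saw}. The decomposition
of $m$-full numbers in Section \ref{sec6} follows \cite{BY,Shu}.

\subsection*{Notation}
We write $\rad(z)$ for the product of the primes dividing $z$, $\nu_p$ for the
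$p$-adic valuation and $|\bz|$ for the maximum norm. As usual
$e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. Varieties are
geometrically irreducible. Implied constants may depend on $\eps$ and on all the
fixed data, and we make no claim that they are effective.

\section{The Campana--Manin conjecture and Vojta's inequality}\label{sec2}

Let $K$ be a number field and $Y$ a smooth projective variety over $K$. For a
$\Q$-divisor $E$ we write $h_E$ for a logarithmic height relative to $K$, and
$H_E=\exp h_E$. The standard height on affine space is denoted by $h$. Suppose
that $E$ is effective, and fix a model over a ring of $S$-integers $\OO_{K,S}$. A
point $y\in Y(K)$ outside $E$ then has an intersection multiplicity $n_\fp(E,y)$
at each prime $\fp\notin S$. We put
\[
N_E(y)=\sum_{\fp\notin S}n_\fp(E,y)\log\mathrm{N}\fp,\qquad
N_E^{(1)}(y)=\sum_{\fp\notin S,\ n_\fp(E,y)>0}\log\mathrm{N}\fp.
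\]
We have $N_E\leq h_E+O(1)$, and a change of $S$ or of the model alters
$N^{(1)}_E$ by $O(1)$. When $E$ is reduced, we define
\[
\Phi_{Y,E}(y)=N_E^{(1)}(y)-h_{K_Y+E}(y).
\]
The following is \cite[Conjecture 2.3]{Voj} for rational points.

\begin{vojta}
Let $Y$ be a smooth projective variety over a number field $K$. Let $E$ be a
strict normal crossings divisor, let $A$ be ample and let $\eps>0$. Then
\[
\Phi_{Y,E}(y)\geq-\eps h_A(y)-O(1)
\]
for all $y\in Y(K)$ outside a proper Zariski closed subset.
\end{vojta}

We assume this for the rest of the paper.

\begin{definition}
A \emph{Campana orbifold} is a smooth projective variety $X$ with a divisor
$D=\sum_\alpha(1-1/m_\alpha)D_\alpha$, where $m_\alpha\in\{2,3,\ldots,\infty\}$
and $D_\red=\sum_\alpha D_\alpha$ has strict normal crossings. It is \emph{Fano}
if $-(K_X+D)$ is ample. Having fixed a model over $\OO_{K,S}$, we call
$P\in(X\setminus D_\red)(K)$ a \emph{Campana point} if each $n_\fp(D_\alpha,P)$
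is either zero or at least $m_\alpha$.
\end{definition}

The exponent predicted in \cite{PSTV} is the least $a$ for which $K_X+D+aL$ is
pseudo-effective. It is positive in the Fano case. Let
$D^*=\sum_\alpha D_\alpha/m_\alpha=D_\red-D$. If a Campana point $P$ meets
$D_\red$ at $\fp$, then $n_\fp(D^*,P)\geq1$. Hence
\[
W(P):=\exp\big(N_{D^*}(P)-N^{(1)}_{D_\red}(P)\big)\geq1.
\]
This measures how far the multiplicities of $P$ are from being minimal. For
example, a squareful coordinate $z=x^2y^3$ contributes
$|z|^{1/2}/\rad(z)\geq|y|^{1/2}$.

\begin{theorem}\label{weighted}
Let $(X,D)$ be any Campana orbifold over $K$, and let $L$ be big and nef. Let
$a\geq0$ and $\theta\in\Q\cap[0,1]$ be such that $K_X+D+aL$ is pseudo-effective
and $aL-\theta D^*$ is nef. For every $\eps>0$ there is a dense open set
$U\subseteq X$ such that
\[
\sum_{\substack{P\in U(K)\text{ Campana}\\ H_L(P)\leq B}}W(P)^\theta\ll B^{a+\eps}.
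\]
\end{theorem}

Theorem \ref{upper} is the case $\theta=0$. If $L$ is ample and $a>0$, then we may
take $\theta>0$, and the points of $U$ with $W(P)\geq B^\delta$ number
$O(B^{a-\theta\delta+\eps})$.

\section{Dealing with large sets of points}\label{sec3}

In this section we show that a large set of points forces $\Phi_{Y,E}$ to be large
on a fibre power. Let $U\subseteq\A^N$ be a closed subvariety over $K$. Let $B$
run through a sequence tending to infinity. For each $B$ let
$\cS_B\subseteq U(K)$ be a finite set of points with $h(P)\ll\log B$, and suppose
that
\begin{equation}\label{large}
\liminf\frac{\log\#\cS_B}{\log B}>\delta>0.
\end{equation}

\begin{proposition}\label{key}
After passing to a subsequence, there are smooth locally closed subvarieties
$T\subseteq\A^{N'}$ and $Z\subseteq T\times U$, points $t_B\in T(K)$ and a
constant $C$ with the following properties.
\begin{enumerate}
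\item The map $Z\to T$ is smooth and surjective, with geometrically irreducible
fibres of dimension $r\geq1$. We have $h(t_B)\leq C\log B$, and the fibre
$Z_{t_B}$ lies in the affine span of $\cS_B$.
\item Let $n\geq1$ and let $Z^n$ be the $n$-fold fibre power over $T$. Let $Y$ be
a smooth projective compactification of $Z^n$ with strict normal crossings
boundary $E$, and let $Y_0\subseteq Z^n$ be dense and open. For all large $B$
there are $P_1,\ldots,P_n\in\cS_B$ such that $y=(t_B,P_1,\ldots,P_n)$ lies in
$Y_0$ and
\[
\Phi_{Y,E}(y)\geq(n\delta-C)\log B.
\]
\end{enumerate}
\end{proposition}

It is essential that $C$ does not depend on $n$. We begin by finding the family.

\begin{lemma}\label{family}
After passing to a subsequence, there are $T,Z,t_B$ as in Proposition
\ref{key}(1), with $Z$ affine, such that every proper closed subset of $T$
contains $t_B$ for only finitely many $B$. Moreover, there are $\eta>0$ and sets
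$\cS\subseteq\cS_B\cap Z_{t_B}$ with $\#\cS\gg B^{\delta+\eta}$, such that a
polynomial over $\overline K$ of degree at most $d$ either vanishes on $Z_{t_B}$
or has $O_d(B^{-\eta}\#\cS)$ zeros in $\cS$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\#\cS_B\geq B^{\delta+N\eta}$ for large $B$. Let $r$ be
least such that, along some subsequence, there are irreducible varieties
$V_B\subseteq\A^N_{\overline K}$ of dimension $r$ and bounded degree containing
at least $B^{\delta+r\eta}$ points of $\cS_B$. Then $1\leq r\leq N$. Put
$\cS=\cS_B\cap V_B$. The assertion about zeros, with $V_B$ in place of $Z_{t_B}$,
follows from B\'ezout's theorem and the minimality of $r$.

In particular, for fixed $d$ and large $B$, a polynomial of degree at most $d$
which vanishes on $\cS$ vanishes on $V_B$. So $V_B$ lies in $U$ and in the affine
span of $\cS_B$. A variety is cut out by polynomials of degree at most its own.
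By Cramer's rule, $V_B$ is therefore the zero set of a bounded number of
polynomials of bounded degree, with coefficients in $K$ of height $O(\log B)$.
Let $t_B$ be the list of these coefficients.

Pass to a subsequence for which the Zariski closure $T$ of the $t_B$ is minimal.
Every proper closed subset then contains $t_B$ for only finitely many $B$. Hence
$T$ is irreducible, and geometrically so because $T(K)$ is dense. In the family of
zero sets over $T$, a dense set of fibres is geometrically irreducible of
dimension $r$. This property is constructible, so it holds over a dense open set.
The family thus has a unique component dominating $T$, and this lies in
$T\times U$. By generic smoothness it has a dense principal open subset $Z$ which
is smooth over a smooth open subset of $T$. We replace $T$ by the image of $Z$,
and discard the $O(B^{-\eta}\#\cS)$ points of $\cS$ outside $Z_{t_B}$.
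\end{proof}

Fix a smooth model of $Z\to T$ over some $\OO_{K,S}$. A \emph{test} is a pair
$(\fq,\ell)$, where $\fq$ is a prime of $K$ with prime norm $q$ and $\ell$ is a
linear form on $\mathbb{F}_q^N$. We call $P\in\cS$ \emph{good} for the test if
$(t_B,P)$ extends to an $\OO_\fq$-point of $Z$, and $\ell$ is nonzero on the
tangent space to the fibre at the reduction of this point. Given a tuple $H$ of
tests, we partition the points that are good for all of them into \emph{cells},
according to the values $\ell(P\bmod\fq)$.

\begin{lemma}\label{thin}
Fix $d$. For all large $B$ there is a tuple of tests, whose norms are distinct and
tend to infinity with $B$, with the following properties. The product $Q$ of the
norms satisfies $B^\delta\leq Q\ll_dB^\delta$, and there is a cell such that every
polynomial of degree at most $d$ vanishing on it vanishes on $Z_{t_B}$.
\end{lemma}

\begin{proof}
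Let $M=\binom{N+d}{d}$. Choose an integer $l>M\delta/\eta$ and put
$V=B^{\delta/l}$, so that $V^{l+M}=o(\#\cS)$. We draw a random test by choosing
$\fq$ uniformly with $V\leq q\leq2V$, and then $\ell$ uniformly. There are
$\gg V/\log V$ choices for $\fq$. A nonzero element of $K$ of height $O(\log B)$
is a unit at all but $O(1)$ of them. It follows that a given $P\in\cS$ is good
with probability $1-o(1)$, and that for distinct $P,P'\in\cS$,
\begin{equation}\label{collide}
\operatorname{Prob}\big(P,P'\text{ are good and }\ell(P)=\ell(P')\big)
\ll\frac{\log V}{V}.
\end{equation}

Suppose that no tuple of $l$ such tests with distinct norms has a cell of the
required kind. For $P\in\cS$, call a $j$-tuple $H$ \emph{admissible} if its norms
are distinct, $P$ is good for all its tests, and the cell of $P$ has at least
$2^{-G-2}(2V)^{-j}\#\cS$ elements. Here $G$ is a large integer depending only on
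$l$ and $M$. There are at most $(2V)^j$ cells, so the small ones contain a
proportion at most $2^{-G-2}$ of $\cS$. Take $G$ independent tests. By averaging
over $P$, we may fix $P$ so that all $2^G$ subtuples are admissible with
probability at least $1/2$.

For admissible $H$, let $I(H)$ be the space of polynomials of degree at most $d$
vanishing on the cell of $P$. It grows when tests are added to $H$. Consider an
outcome in which all subtuples are admissible. If $G$ is large enough, Ramsey's
theorem gives $2(l+M+1)$ of the tests such that, for subtuples $H$ of these,
$\dim I(H)$ depends only on the length of $H$. Since $0\leq\dim I(H)\leq M$, the
lengths $j$ and $j+1$ give the same dimension for some $j\in[l,l+M]$. Thus $I(H)$
is unchanged when one test is added to a $j$-subtuple, and hence when one test is
exchanged for another. So two disjoint $j$-subtuples have the same space $I(H)$.

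There are $O(1)$ choices for $j$ and for the positions of these subtuples. Hence,
for some $j$, two independent random $j$-tuples are admissible and have the same
space with probability $\gg1$. Consequently there is a fixed space $I_0$ such that
a random $j$-tuple $H$ is admissible with $I(H)=I_0$, with probability $\gg1$. As
$j\geq l$, our supposition provides $F\in I_0$ not vanishing on $Z_{t_B}$. Let
$\cS_F$ be its set of zeros in $\cS$. We estimate the expected number of points of
$\cS_F$ in the cell of $P$ in two ways, using \eqref{collide} for the upper bound.
This gives
\[
V^{-j}\#\cS\ll1+\Big(\frac{\log V}{V}\Big)^j\#\cS_F.
\]
The left side tends to infinity, so $\#\cS_F\gg(\log B)^{-j}\#\cS$. For large $B$
this contradicts Lemma \ref{family}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It remains to prove (2). Let $Y'=Y\times\PP^{N+1}$ and $E'=E\times\PP^{N+1}$. We
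regard a point of $\A^{N+1}$ as a pair $(\ell,b)$, consisting of a linear form and
a scalar. Let $\Sigma\subseteq Z^n\times\A^{N+1}$ be the locus where, for every
$i$, we have $\ell(P_i)=b$ and $\ell$ is nonzero on the tangent space to the fibre
at $P_i$. It is smooth of codimension $n$, and the same holds over the model.

Let $\pi\colon Y''\to Y'$ be a projective birational morphism, with $Y''$ smooth,
such that $\pi^{-1}(\overline\Sigma)$ is a divisor and $E''=(\pi^*E')_\red$ has
strict normal crossings. Logarithmic forms pull back to logarithmic forms, so
\[
K_{Y''}+E''=\pi^*(K_{Y'}+E')+J
\]
with $J$ effective. A component of $\pi^{-1}(\overline\Sigma)$ outside $E''$ has
image of codimension at least $n$, so its multiplicity in $J$ is at least $n-1$.
Suppose that $(y,\ell,b)\in Y'(K)$ lies in a suitable dense open set, and let
$y''$ be its lift. If it reduces into $\Sigma$ at a sufficiently large prime
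$\fq$, then $y''$ meets such a component at $\fq$, and $n_\fq(J,y'')\geq n-1$.
Also $N^{(1)}_{E''}(y'')=N^{(1)}_E(y)+O(1)$. Vojta's inequality for $(Y'',E'')$,
together with $h_J\geq N_J-O(1)$, now gives
\begin{equation}\label{gap}
\Phi_{Y,E}(y)\geq(n-1)\sum_\fq\log\mathrm{N}\fq-(N+2)h(\ell,b)
-\frac1n\,h(y,\ell,b)-O(1)
\end{equation}
on a dense open subset $Y_1$ of $Y_0\times\A^{N+1}$, where the sum is over the
primes just described. For the third term we have used that an ample height of
$y''$ is $O(h(y,\ell,b)+1)$ on a dense open set, and chosen $\eps$ small.

Choose a polynomial $F$ which vanishes on the complement of $Y_1$ in
$Z^n\times\A^{N+1}$, but not on the whole. Let $d$ be its degree. For large $B$ it
does not vanish identically on $Z_{t_B}^n\times\A^{N+1}$. Take the tests and the
cell supplied by Lemma \ref{thin}. By the Chinese remainder theorem, their linear
forms and the values on the cell define a class $(\ell,b)$ modulo $Q$. Each
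coordinate of this class has $d+1$ representatives in $[0,(d+1)Q)$. Start from a
point over $t_B$ where $F\neq0$, and replace the $P_i$ and the coordinates of
$(\ell,b)$ one at a time, keeping $F\neq0$. In this way we obtain points
$P_1,\ldots,P_n$ of the cell, and representatives $(\ell,b)$, with
$(y,\ell,b)\in Y_1$.

This point reduces into $\Sigma$ at the prime of each test. So the sum in
\eqref{gap} is at least $\log Q\geq\delta\log B$. Moreover
$h(\ell,b)\leq[K:\Q]\delta\log B+O_d(1)$ and
$h(y,\ell,b)\leq C_0n\log B+O_d(1)$, with $C_0$ independent of $n$ and $d$. The
result follows once $B$ is large.
\end{proof}

\section{Proof of Theorem \ref{weighted}}\label{sec4}

We need the following form of the positivity of direct images, due to Popa and
Schnell \cite[Theorem 1.4 and Variant 1.6]{PoS}.

\begin{lemma}\label{positive}
Let $f\colon Y\to\overline T$ be a morphism of complex projective varieties. Let
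$(Y,\Delta)$ be log canonical, with $j(K_Y+\Delta)$ Cartier for some $j\in\N$,
and let $\OO(1)$ be very ample on $\overline T$. Then
$f_*\OO_Y(j(K_Y+\Delta))\otimes\OO(j(\dim\overline T+1))$ is globally generated.
\end{lemma}

Fix an ample divisor $A$ on $X$, and a dense affine open set
$U\subseteq X\setminus D_\red$ on which $h_A\leq C_1h_L+O(1)$ for some $C_1>0$.
Suppose that the theorem fails for some $\eps$. There are only countably many
closed subsets of $X$, and $1\leq W(P)\leq B^{O(1)}$ for the points of $U$ being
counted. After a dyadic decomposition we obtain $w\geq0$, a sequence $B\to\infty$
and sets $\cS_B\subseteq U(K)$ of Campana points with
\[
H_L(P)\leq B,\qquad W(P)=B^{w+o(1)},\qquad\#\cS_B\geq B^{a+\eps-\theta w-o(1)},
\]
such that each proper closed subset of $X$ meets only finitely many $\cS_B$. Since
$\log W\leq h_{D^*}+O(1)$ and $aL-\theta D^*$ is nef, we have $\theta w\leq a$.
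So \eqref{large} holds with $\delta=a+\eps/2-\theta w$.

Take $Z\to T$ from Proposition \ref{key}. The image of $Z$ in $X$ meets $\cS_B$
for all large $B$, so it is dense. Let $\overline T$ be the projective closure of
$T$. For given $n$, choose $Y$ so that the projections extend to morphisms
$p_1,\ldots,p_n\colon Y\to X$ and $f\colon Y\to\overline T$. Put
$E_1=(\sum_ip_i^*D_\red)_\red\leq E$. Write
$\sum_ip_i^*D^*=\sum_\Gamma\mu_\Gamma\Gamma$ as a sum of prime divisors, and let
\[
\Lambda=\sum_\Gamma\min(1,\mu_\Gamma)\Gamma,\qquad\Delta=E_1-(1-\theta)\Lambda.
\]
The coefficients of $\Delta$ lie in $[0,1]$. Finally, choose a small rational
$\eta>0$ and a rational $a'\in[a,a+\eta]$. The divisor $M=a'L-\theta D^*+\eta A$
is ample.

\begin{lemma}\label{effective}
Some positive multiple of $K_Y+\Delta+\sum_ip_i^*M+(\dim T+1)f^*\OO(1)$ has a
nonzero section.
\end{lemma}

\begin{proof}
We may work over $\mathbb{C}$. By Bertini's theorem, $\sum_ip_i^*M$ is
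$\Q$-linearly equivalent to an effective divisor $M'$ for which $(Y,\Delta+M')$
is log canonical. By Lemma \ref{positive}, it suffices to show that a fixed
multiple of $K_Y+\Delta+\sum_ip_i^*M$ has a nonzero section on a general fibre
$F=f^{-1}(t)$. As $\Lambda\leq\sum_ip_i^*D^*$, this divisor is at least
\[
\Big(K_Y+E_1-\sum_ip_i^*(K_X+D_\red)\Big)+\sum_ip_i^*(K_X+D+a'L+\eta A).
\]
The divisor $K_X+D+a'L+\eta A$ is big and each $p_i$ is dominant, so the last sum
is $\Q$-linearly equivalent to an effective divisor. It remains to find a nonzero
section of the first term on $F$.

Write $\dim X=r+c$. For general $t$, the divisor $E_1|_F$ has normal crossings,
and there is an exact sequence of vector bundles
\[
0\to\Omega^1_{T,t}\otimes\OO_F\to\Omega^1_Y(\log E_1)|_F
\to\Omega^1_F(\log E_1|_F)\to0.
\]
At a general point of $F$, the space $p_i^*\Omega^1_X$ has dimension $r+c$ in the
middle term. Its image on the right is the cotangent space of the $i$th factor of
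$Z_t^n$, which has dimension $r$. So the pull-back of a logarithmic top form on
$X$ lies in the $c$th step of the induced filtration on
$\Omega^{r+c}_Y(\log E_1)|_F$. This holds on all of $F$, because the steps are
subbundles. Passing to the graded piece gives a nonzero map
\[
p_i^*\OO(K_X+D_\red)|_F\to\Omega^c_{T,t}\otimes\Omega_F^r(\log E_1|_F).
\]
We compose it with a general linear functional on $\Omega^c_{T,t}$. At a general
point its image is then the line of top forms on the $i$th factor. The wedge
product of these $n$ maps is therefore nonzero, and it is the required section.
\end{proof}

Now take $y=(t_B,P_1,\ldots,P_n)$ from Proposition \ref{key}, outside the zeros
of the section in Lemma \ref{effective}. We claim that
\[
N^{(1)}_{E_1}(y)\leq\sum_i\big(h_{D^*}(P_i)-\log W(P_i)\big)+O(1),\qquad
N^{(1)}_{E_1}(y)\leq h_\Lambda(y)+O(1).
\]
Apart from finitely many primes, if $y$ meets $E_1$ at $\fp$, then some $P_i$
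meets $D_\red$ at $\fp$. The first bound follows from the definition of $W$. At
such a prime the Campana condition gives
$\sum_\Gamma\mu_\Gamma n_\fp(\Gamma,y)\geq1$. The $n_\fp(\Gamma,y)$ are
non-negative integers, so this remains true with $\min(1,\mu_\Gamma)$ in place of
$\mu_\Gamma$. This proves the second bound.

We have $\Phi_{Y,E}\leq\Phi_{Y,E_1}+O(1)$, since
$N^{(1)}_{E-E_1}\leq h_{E-E_1}+O(1)$. We combine the two bounds with weights
$\theta$ and $1-\theta$, and then use Lemma \ref{effective}, to obtain
\begin{align*}
\Phi_{Y,E}(y)
&\leq-h_{K_Y+\Delta}(y)+\theta\sum_i\big(h_{D^*}(P_i)-\log W(P_i)\big)+O(1)\\
&\leq\sum_i\big(a'h_L(P_i)+\eta h_A(P_i)-\theta\log W(P_i)\big)
+(\dim T+1)h(t_B)+O(1).
\end{align*}
Dividing by $\log B$ and letting $B\to\infty$ gives
\[
n\delta-C\leq n\big(a+(1+C_1)\eta-\theta w\big)+(\dim T+1)C.
\]
If $(1+C_1)\eta<\eps/2$, this is false for large $n$. Theorems \ref{weighted} and
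\ref{upper} are proved.\qed

\section{The mean value estimate}\label{sec5}

\subsection{Tangent vectors}
From now on $K=\Q$. Let $\mathcal L\subseteq\Q^N$ be an affine subspace, and let
$\mathcal L_0$ be the parallel linear subspace. For
$\bz\in\mathcal L\cap(\Z_{\neq0})^N$ we define
\[
\tau(\bz)=\#\Big\{\bv\in\mathcal L_0\cap\Z^N:\ |v_j|\leq|z_j|\text{ and }
\frac{z_j}{\rad(z_j)}\ \Big|\ v_j\text{ for all }j\Big\}.
\]
These conditions imitate the derivative of a polynomial. The next result is an
arithmetic version of the fact that the dimension of a variety is at most that of
its tangent spaces.

\begin{proposition}\label{tangent}
Uniformly in $\mathcal L$, we have
\[
\sum_{\bz\in\mathcal L\cap(\Z_{\neq0})^N,\ |\bz|\leq B}\frac1{\tau(\bz)}
\ll_{N,\eps}B^\eps.
\]
\end{proposition}

\begin{proof}
Suppose not. Since $1\leq\tau(\bz)\leq(2B+1)^N$, a dyadic decomposition gives
$0\leq w<\delta$, a sequence $B\to\infty$, subspaces $\mathcal L_B$ and sets
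$\cS_B\subseteq\mathcal L_B$ satisfying \eqref{large}, on which
$\tau(\bz)\leq B^w$. We apply Proposition \ref{key} with $U=\mathbb G_m^N$,
embedded by the coordinates $z_j$ and their inverses. Let $z_{ij}$ be the $j$th
coordinate on the $i$th factor of $Z^n$, and let $t_1,\ldots,t_{N'}$ be the
coordinates on $T$. Choose $Y$ so that all these functions extend to morphisms to
$\PP^1$, and let $y=(t_B,\bz_1,\ldots,\bz_n)$ be the resulting point.

Put an adelic metric on the logarithmic tangent bundle $T_Y(-\log E)$. At all but
finitely many primes, which we call good, it comes from a smooth model where $E$
has relative strict normal crossings, the morphisms extend, and the $z_{ij}$ are
units outside $E$. We scale it at the other places so that the forms
$\dd\log z_{ij}$ have norm at most $1$ everywhere. The vectors of norm at most $1$
at all finite places form a lattice in the tangent space at $y$. The determinant
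of the bundle is $-(K_Y+E)$, so the covolume of this lattice with respect to the
real norm is $\asymp\exp h_{K_Y+E}(y)$.

We enlarge the lattice at each good prime $p$ where $y$ meets $E$. Choose local
coordinates adapted to $E$, one of which, say $x$, defines a component through
the reduction of $y$. Then $x\,\partial/\partial x$ is part of a basis over
$\Z_p$, and we adjoin $p^{-1}x\,\partial/\partial x$. The new lattice $\Lambda$
has covolume $\asymp\exp(-\Phi_{Y,E}(y))$. By Blichfeldt's principle it contains
$\gg\exp\Phi_{Y,E}(y)$ vectors of real norm at most $1/2$.

Since $p\mid x(y)$, each $v\in\Lambda$ is an integral tangent vector of the model
at every good prime. This has two consequences. First, $\dd\log z_{ij}(v)$ lies in
$\Z_p$ when $p\nmid z_{ij}$, and it lies in $p^{-1}\Z_p$ in any case. So
$\dd z_{ij}(v)$ is an integer multiple of $z_{ij}/\rad(z_{ij})$, and
$|\dd z_{ij}(v)|\leq|z_{ij}|$ if $v$ has norm at most $1$. Secondly, up to a
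bounded denominator, $\dd t_l(v)$ lies in the tangent lattice of $\PP^1$ at
$t_l(y)$. That lattice has $O(e^{2h(t_B)})$ vectors of bounded norm.

By the pigeonhole principle and taking differences, there are
$\gg B^{n\delta-C-2N'C}$ vectors $v\in\Lambda$ of norm at most $1$ which are
killed by all the $\dd t_l$. Such a vector is tangent to
$Z_{t_B}^n\subseteq\mathcal L_B^n$. It is determined by the $n$ vectors
$(\dd z_{ij}(v))_j$, and the $i$th of these is counted by $\tau(\bz_i)$. Therefore
\[
B^{n\delta-C-2N'C}\ll\prod_{i=1}^n\tau(\bz_i)\leq B^{nw},
\]
which is false when $n$ is large and $B\to\infty$.
\end{proof}

We first apply this to the spacing of fractions. For square denominators, the
following bound was conjectured by Zhao \cite{ZhaL} in connection with the large
sieve.

\begin{lemma}\label{spacing}
Let $X\in\N$ and $\alpha\in[0,1]$. There are $O(X^\eps)$ reduced fractions $b/d$
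with $d\rad(d)\leq2X$ and $|\alpha-b/d|\leq1/X$.
\end{lemma}

\begin{proof}
Choose $c\in\Z$ with $|X\alpha-c|\leq1$, and put $g=Xb-cd$, so that $|g|\leq2d$.
At most two fractions have $bg=0$. The others give points $(b,d,g)$ of size $O(X)$
on a fixed plane. By Proposition \ref{tangent}, it is enough to show that
$\tau(b,d,g)\ll1$. If $(b',d',g')$ is counted by $\tau(b,d,g)$, then
\[
|b'd-bd'|=\frac{|g'd-gd'|}{X}\leq\frac{4d^2}{X}\leq\frac{8d}{\rad(d)}.
\]
But $b'd-bd'$ is a multiple of $d/\rad(d)$, so it takes $O(1)$ values. Each value
determines $d'$ modulo $d$. As $|d'|\leq d$, there are $O(1)$ choices for $d'$,
and these determine $b'$ and $g'$.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}
We use three standard facts. There are $O(X^{1/m})$ integers up to $X$ which are
$m$-full. There are $O(X^\eps)$ integers up to $X$ composed of the prime factors
of a given $d\leq X$. Finally, $\sum_{d\leq X}1/\rad(d)\ll X^\eps$. The last two
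follow from Rankin's trick.

The number of solutions is the $2m$th moment of an exponential sum. By Minkowski's
inequality we may restrict all the variables to the set $\mathcal A$ of $m$-full
integers with $X\leq|z|<2X$, where $X\leq B$ is a power of $2$. Let $r(n)$ be the
number of $\bz\in\mathcal A^m$ on the hyperplane $z_1+\cdots+z_m=n$. The
Cauchy--Schwarz inequality and Proposition \ref{tangent}, applied to each of these
hyperplanes, give
\begin{equation}\label{cauchy}
\sum_nr(n)^2\ll X^\eps\sum_{\bz\in\mathcal A^m}\tau(\bz).
\end{equation}
Here $\tau(\bz)$ counts the solutions of $\sum_jw_jz_j/\rad(z_j)=0$ with
$|w_j|\leq\rad(z_j)$.

Let $\phi(x)=x^{-2}\sin^2(\pi x/2)$. This function is at least $1$ on $[-1,1]$,
and its Fourier transform is supported in $[-1/2,1/2]$. Hence
\[
\sum_{\bz\in\mathcal A^m}\tau(\bz)\leq\int_0^1g(\alpha)^m\,\dd\alpha,\qquad
g(\alpha)=\sum_{z\in\mathcal A}\sum_{w\in\Z}\phi\Big(\frac w{\rad(z)}\Big)
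e\Big(\frac{\alpha wz}{\rad(z)}\Big).
\]
By Poisson summation, the sum over $w$ is $O(\rad(z))=O(X^{1/m})$, and it vanishes
unless $\|\alpha z/\rad(z)\|\leq1/\rad(z)$. In that case there is a reduced
fraction $b/d$ with $|\alpha-b/d|\leq1/X$ and $d\mid z/\rad(z)$. The last
condition implies that $d\rad(d)\mid z$. Thus
\[
g(\alpha)\ll X^{1/m}\sum_{|\alpha-b/d|\leq1/X}A(d),\qquad
A(d)=\#\{z\in\mathcal A:\ d\rad(d)\mid z\}.
\]
An integer counted by $A(d)$ can be written as $uz'$, where $u\geq d\rad(d)$ is
composed of prime factors of $d$, and $z'$ is $m$-full. Therefore
$A(d)^m\ll X^{1+\eps}/(d\rad(d))$.

By Lemma \ref{spacing}, the sum over $b/d$ has $O(X^\eps)$ nonzero terms. We apply
H\"older's inequality and integrate, noting that each $d$ has $O(d)$ relevant
numerators. This gives
\[
\int_0^1|g(\alpha)|^m\,\dd\alpha\ll X^{1+\eps}\sum_{d\leq2X}\frac dX\,A(d)^m
\ll X^{1+2\eps}\sum_{d\leq2X}\frac1{\rad(d)}\ll X^{1+3\eps}.
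\]
In view of \eqref{cauchy}, the theorem follows.\qed

\section{The circle method}\label{sec6}

We return to \eqref{NB} and assume that $\sigma>2kR$. We use the notation
\[
a=\sigma-kR,\qquad n_i=km_i,\qquad\kappa=\frac{2kR}{\sigma}<1,\qquad
\lambda_i=\frac{\kappa}{2n_i}.
\]
Thus $\sum_i\lambda_i=R$ and $s>4R$. The letter $\rho$ denotes a small positive
constant depending only on the data in \eqref{NB}, and may change between
statements.

Every $m_i$-full integer is uniquely of the form $w_ix_i^{m_i}$, where $x_i\in\N$
and each prime factor of $w_i\in\Z_{\neq0}$ has exponent strictly between $m_i$
and $2m_i$. Let $\mathcal W$ be the set of such vectors $\bw$. For a vector $\bu$
in which $u_i$ is $m_i$-full, put
\[
M_\bu(B)=\#\Big\{\bx\in\N^s:\ |u_i|x_i^{m_i}\leq B,\
\sum_i\bc_iu_i^kx_i^{n_i}=\0\Big\}.
\]
A square-free $d$ divides $w_ix_i^{m_i}$ if and only if $d_i=d/\gcd(d,w_i)$
divides $x_i$. Writing $\bu(\bw,d)=(w_id_i^{m_i})_i$, we obtain
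\begin{equation}\label{mobius}
N(B)=\sum_{\bw\in\mathcal W}\sum_{d\geq1}\mu(d)M_{\bu(\bw,d)}(B).
\end{equation}

Let $G$ be $\R/\Z$, $\R$, or $\Q/\Z$ with counting measure. For non-negative
functions $g_i$ on $G$ we have
\begin{equation}\label{holder}
\int_{G^R}\prod_ig_i(\bc_i\cdot\bal)^{\lambda_i}\,\dd\bal
\ll\prod_i\Big(\int_Gg_i\Big)^{\lambda_i}.
\end{equation}
Indeed, $(\lambda_i)$ is a convex combination of indicator vectors of $R$-element
sets $I$, because its entries lie in $[0,1]$ and sum to $R$. For each $I$, the map
$\bal\mapsto(\bc_i\cdot\bal)_{i\in I}$ is a surjective endomorphism of $G^R$ with
finite kernel. So \eqref{holder} follows from H\"older's inequality.

Now let $f_i(\alpha)=\sum e(\alpha z^k)$, summed over any set of $m_i$-full
integers with $|z|\leq B$. Since $z^k$ is $n_i$-full, Theorem \ref{mean} gives
$\int_0^1|f_i|^{2n_i}\ll B^{k+\eps}$. For measurable
$\mathfrak n\subseteq(\R/\Z)^R$, we deduce from \eqref{holder} that
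\begin{align}
\int_{\mathfrak n}\prod_i|f_i(\bc_i\cdot\bal)|\,\dd\bal
&\ll\sup_{\mathfrak n}\prod_i|f_i(\bc_i\cdot\bal)|^{1-\kappa}\cdot
\prod_i\Big(\int_0^1|f_i|^{2n_i}\Big)^{\lambda_i}\label{basic1}\\
&\ll B^{a+\eps}\sup_{\mathfrak n}\prod_i
\big(B^{-1/m_i}|f_i(\bc_i\cdot\bal)|\big)^{1-\kappa}.\label{basic2}
\end{align}
Each factor in the last product is $O(1)$.

\subsection{The large coefficients}

\begin{proposition}\label{tail}
For $Y\geq1$ we have
\[
\sum_{\max(|\bw|,d)>Y}\mu^2(d)M_{\bu(\bw,d)}(B)\ll B^{a+\eps}Y^{-\rho}.
\]
\end{proposition}

\begin{proof}
Fix a square-free $d\leq B$. The sum over all $\bw$ counts the solutions in which
$d$ divides every $z_i$. Such a $z_i$ equals $uz'$, where $u\geq d^{m_i}$ is one
of $O(B^\eps)$ integers composed of prime factors of $d$, and $z'$ is $m_i$-full.
By the triangle inequality, the corresponding sums satisfy
\[
f_i\ll B^{1/m_i+\eps}d^{-1},\qquad\int_0^1|f_i|^{2n_i}\ll B^{k+\eps}d^{-n_i}.
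\]
So \eqref{basic1} bounds the number of these solutions by
$O(B^{a+\eps}d^{-s(1-\kappa/2)})=O(B^{a+\eps}d^{-2})$.

Since $w_i$ is $(m_i+1)$-full, there are $O(B^{1/m_i}Y^{-1/(m_i(m_i+1))})$ values
of $z_i$ with $|w_i|>Y$. By \eqref{basic2}, the terms with $|\bw|>Y$ therefore
contribute $O(B^{a+\eps}Y^{-2\rho})$ for each $d$. It remains to note that
\[
\sum_{d>Y}d^{-2}+\sum_{d\geq1}\min(d^{-2},Y^{-2\rho})\ll Y^{-\rho}.\qedhere
\]
\end{proof}

\subsection{The main term}
For $b/q\in\Q/\Z$ and $\beta\in\R$, let
\[
S_i(b/q)=\frac1q\sum_{x\bmod q}e(bx^{n_i}/q),\qquad
v_i(\beta)=\int_0^1e(\beta\xi^{n_i})\,\dd\xi.
\]
We have $S_i(b/q)\ll q^{-1/n_i}$ when $\gcd(b,q)=1$, by \cite[Theorem 4.2]{Vau},
and $v_i(\beta)\ll(1+|\beta|)^{-1/n_i}$. The singular series and singular integral
are
\[
\mathfrak S(\bu)=\sum_{\bga\in(\Q/\Z)^R}\prod_iS_i(u_i^k\bc_i\cdot\bga),\qquad
\mathfrak J(\bu)=\int_{\R^R}\prod_iv_i(\sgn(u_i)^k\bc_i\cdot\bbe)\,\dd\bbe,
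\]
and we put $c(\bu)=\mathfrak S(\bu)\mathfrak J(\bu)\prod_i|u_i|^{-1/m_i}$.

\begin{proposition}\label{fibre}
The series and the integral converge absolutely. Uniformly for
$|\bu|\leq B^\rho$, we have $M_\bu(B)=c(\bu)B^a+O(B^{a-\rho})$.
\end{proposition}

\begin{proof}
Fix $\kappa'\in(\kappa,1)$ and let
$g_i(\gamma)=|S_i(u_i^k\gamma)|^{\kappa'/\lambda_i}$. The exponent exceeds $2n_i$,
so the sum of $g_i$ over $\Q/\Z$ is $O(|u_i|^k)$. If $\bga$ has order greater than
$Q$, then $u_i^k\bc_i\cdot\bga$ has order $\gg Q^{1/R}|\bu|^{-k}$ for some
$i\leq R$. We use this to bound $\prod_i|S_i|^{1-\kappa'}$, and apply
\eqref{holder} to the remaining factor. It follows that these $\bga$ contribute
$O(|\bu|^{O(1)}Q^{-\rho_0})$ in absolute value to $\mathfrak S(\bu)$, for some
$\rho_0>0$. In the same way, $|\bbe|>Q$ contributes $O(Q^{-\rho_0})$ to
$\mathfrak J(\bu)$.

Let $\eta>0$ be sufficiently small. Put $Q=B^\eta$, and suppose that
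$|\bu|\leq Q^\eta$ and that $B$ is large. With $P_i=(B/|u_i|)^{1/m_i}$ and
$f_i(\alpha)=\sum_{x\leq P_i}e(\alpha u_i^kx^{n_i})$, we have
\[
M_\bu(B)=\int_{(\R/\Z)^R}\prod_if_i(\bc_i\cdot\bal)\,\dd\bal.
\]
The major arcs consist of the points $\bga+\bbe$, where $\bga$ has order at most
$Q$ and $|\bbe|\leq QB^{-k}$. They are disjoint, with total measure
$O(Q^{2R+1}B^{-kR})$.

Suppose that $|f_i(\bc_i\cdot\bal)|\geq P_iQ^{-\eta}$ for all $i\leq R$.
Dirichlet's approximation theorem and Weyl's inequality \cite[Lemma 2.4]{Vau} give
positive integers $q_i\leq Q^{O(\eta)}$ with
$\|q_iu_i^k\bc_i\cdot\bal\|\leq Q^{O(\eta)}B^{-k}$. By Cramer's rule, $\bal$ then
lies on a major arc. So \eqref{basic2} shows that the minor arcs contribute
$O(B^{a+\eps}Q^{-\eta(1-\kappa)})$.

On the major arcs, we split $x$ into residue classes and compare each sum with an
integral. This gives
\[
f_i(\bc_i\cdot(\bga+\bbe))
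=P_iS_i(u_i^k\bc_i\cdot\bga)\,v_i(\sgn(u_i)^kB^k\bc_i\cdot\bbe)+O(Q^2).
\]
The error terms contribute $O(Q^{2R+3}B^{a-1/\max m_i})$. The main terms give
$c(\bu)B^a$ with the series and the integral truncated at $Q$. The first paragraph
allows us to complete them with a power saving.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec7}

Proposition \ref{fibre} shows that $c(\bu)\geq0$. We sum it over the $O(Y^{s+1})$
pairs with $Y<\max(|\bw|,d)\leq2Y$ and $d$ square-free, taking $B$ to be a large
fixed power of $Y$. Comparison with Proposition \ref{tail}, followed by a dyadic
summation, gives
\begin{equation}\label{consttail}
\sum_{\max(|\bw|,d)>Y}\mu^2(d)c(\bu(\bw,d))\ll Y^{-\rho}.
\end{equation}
Now let $B$ be arbitrary, and let $Y$ be a sufficiently small fixed power of $B$.
In \eqref{mobius} we apply Proposition \ref{fibre} when $\max(|\bw|,d)\leq Y$, and
Proposition \ref{tail} to the other terms. By \eqref{consttail} we obtain
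\[
N(B)=cB^a+O(B^{a-\delta}),\qquad c=\sum_{\bw\in\mathcal W}c_\bw,\qquad
c_\bw=\sum_{d\geq1}\mu(d)c(\bu(\bw,d)),
\]
for some $\delta>0$. The double series converges absolutely.

\subsection{The leading constant}
For $\bw\in\mathcal W$ and a prime $p$, define
\[
\sigma_p(\bw)=\lim_{j\to\infty}p^{-j(s-R)}\#\Big\{\bx\bmod p^j:\
\sum_i\bc_iw_i^kx_i^{n_i}\equiv\0,\ p\nmid w_ix_i\text{ for some }i\Big\}.
\]
Let $\chi_p(\bw)$ be the same limit without the last condition. The singular
series is absolutely convergent, so the usual argument gives
$\mathfrak S(\bu)=\prod_p\chi_p(\bu)$, as an absolutely convergent product. We make
the substitution $x_i\mapsto d_ix_i$ in $\chi_p(\bu(\bw,d))$. This shows that
$\chi_p(\bu(\bw,d))\prod_ip^{-\nu_p(d_i)}$ equals $\chi_p(\bw)$ if $p\nmid d$, and
$\chi_p(\bw)-\sigma_p(\bw)$ if $p\mid d$. In particular the limit $\sigma_p(\bw)$
exists. Summing over $d$, we find that
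\begin{equation}\label{const}
c=\sum_{\bw\in\mathcal W}c_\bw=\sum_{\bw\in\mathcal W}
\frac{\mathfrak J(\bw)}{|w_1|^{1/m_1}\cdots|w_s|^{1/m_s}}\prod_p\sigma_p(\bw).
\end{equation}
As in \cite{BY,Shu}, the constant is a sum of Euler products. Its terms are
non-negative. If $\mathfrak J(\bw)$ and all the $\sigma_p(\bw)$ are positive, then
so is $c_\bw$. Indeed, in that case $c(\bw)>0$, and
$\sum_p(1-\sigma_p(\bw)/\chi_p(\bw))=\sum_pc(\bu(\bw,p))/c(\bw)$ converges by
\eqref{consttail}.

If $c>0$, then there are global solutions, and hence local ones. Conversely,
suppose we are given local solutions $\bz_\infty$ and $\bz_p$ as in Theorem
\ref{main}. Let $S$ be the set of primes up to a large bound depending only on the
data in \eqref{NB}. By Dirichlet's theorem there are distinct primes
$\ell_1,\ldots,\ell_s\notin S$ such that the integers
\[
w_i'=\sgn(z_{\infty,i})\,\ell_i^{m_i+1}\prod_{p\in S}p^{\nu_p(z_{p,i})}
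\]
satisfy $z_{p,i}/w_i'\in(\Z_p^\times)^{m_i}$ for all $p\in S$. Each $w_i'$ is
$m_i$-full, so we may write $w_i'=w_it_i^{m_i}$ with $\bw\in\mathcal W$. Consider
the system $\sum_i\bc_iw_i^kx_i^{n_i}=\0$. Its solutions with nonzero coordinates
are non-singular. After scaling, $\bz_\infty$ gives such a solution in $(0,1)^s$,
so $\mathfrak J(\bw)>0$. Likewise $\bz_p$ and Hensel's lemma give
$\sigma_p(\bw)>0$ for $p\in S$.

Finally, let $p\notin S$. At most one $w_i$ is divisible by $p$. For nonzero
$\bb\in\mathbb F_p^R$, at most $R-1$ of the numbers $\bc_i\cdot\bb$ vanish. By
orthogonality and the bound $O(p^{1/2})$ for Gauss sums, the number of solutions
in $(\mathbb F_p^\times)^s$ is
\[
(p-1)^sp^{-R}\big(1+O(p^{R-(s-R)/2})\big),
\]
uniformly in $\bw$. This is positive, because $s>4R$ and $p$ is large. These
solutions are non-singular modulo $p$, so $\sigma_p(\bw)>0$. Hence
$c\geq c_\bw>0$, which completes the proof of Theorem \ref{main}.\qed

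\begin{thebibliography}{99}\small
\bibitem{Abr} D. Abramovich, Birational geometry for number theorists, \emph{Arithmetic geometry}, Amer. Math. Soc., 2009, 335--373.
\bibitem{BBKOPW} F. Balestrieri, J. Brandes, M. Kaesberg, J. Ortmann, M. Pieropan and R. Winter, Campana points on diagonal hypersurfaces, \emph{Women in Numbers Europe IV}, Springer, 2024.
\bibitem{BM} V. V. Batyrev and Yu. I. Manin, Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques, \emph{Math. Ann.} 286 (1990).
\bibitem{BD} C. Bernert and Y. Diao, Sums of three and four squarefull numbers, arXiv:2612.27163.
\bibitem{BS} T. D. Browning and W. Sawin, Free rational points on smooth hypersurfaces, \emph{Comment. Math. Helv.} 95 (2020).
\bibitem{BVV} T. D. Browning and K. Van Valckenborgh, Sums of three squareful numbers, \emph{Exp. Math.} 21 (2012).
\bibitem{BV} T. D. Browning and M. Verzobio, Sums of three powerful numbers, arXiv:2608.24512.
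\bibitem{BY} T. D. Browning and S. Yamagishi, Arithmetic of higher-dimensional orbifolds and a mixed Waring problem, \emph{Math. Z.} 299 (2021).
\bibitem{Cam} F. Campana, Orbifolds, special varieties and classification theory, \emph{Ann. Inst. Fourier} 54 (2004).
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, \emph{J. Amer. Math. Soc.} 10 (1997).
\bibitem{CLTT} D. Chow, D. Loughran, R. Takloo-Bighash and S. Tanimoto, Campana points on wonderful compactifications, preprint, 2024.
\bibitem{HB} D. R. Heath-Brown, Counting square-full solutions to $x+y=z$, arXiv:2601.07817.
\bibitem{Hoo} C. Hooley, On Hypothesis $K^*$ in Waring's problem, \emph{Sieve methods, exponential sums, and their applications in number theory}, Cambridge Univ. Press, 1997.
\bibitem{Jus} JustARandomGuy, Sums of two powerful numbers and canonical heights of rational maps, hexagon:2612.01710v1 (as cited in \cite{BD}).
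\bibitem{McK} D. McKinnon, Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces, \emph{Bull. Lond. Math. Soc.} 43 (2011).
\bibitem{Ope} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, 11 December 2026 (as cited in \cite{BD}).
\bibitem{Pas} H. Pasten, Arithmetic derivatives through geometry of numbers, \emph{Canad. Math. Bull.} 65 (2022).
\bibitem{Pey} E. Peyre, Libert\'e et accumulation, \emph{Doc. Math.} 22 (2017).
\bibitem{PS} M. Pieropan and D. Schindler, Hyperbola method on toric varieties, \emph{J. \'Ec. polytech. Math.} 11 (2024).
\bibitem{PSTV} M. Pieropan, A. Smeets, S. Tanimoto and A. V\'arilly-Alvarado, Campana points of bounded height on vector group compactifications, \emph{Proc. Lond. Math. Soc.} 123 (2021).
\bibitem{Poo} B. Poonen, The projective line minus three fractional points, lecture slides, 2006.
\bibitem{PoS} M. Popa and C. Schnell, On direct images of pluricanonical bundles, \emph{Algebra Number Theory} 8 (2014).
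\bibitem{vR} R. van Rijn, Erd\H{o}s problem 943 and the asymptotics of square-full triples, hexagon:2612.02061v1 (as cited in \cite{BD}).
\bibitem{Saw} W. Sawin, The asymptotic in Waring's problem over function fields via a singular locus in the circle method, preprint, 2024.
\bibitem{Shu} A. Shute, Sums of four squareful numbers, arXiv:2104.06966.
\bibitem{Sil} J. H. Silverman, Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups, \emph{Monatsh. Math.} 145 (2005).
\bibitem{VV} K. Van Valckenborgh, Squareful numbers in hyperplanes, \emph{Algebra Number Theory} 6 (2012).
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem{Voj} P. Vojta, A more general $abc$ conjecture, \emph{Int. Math. Res. Not.} (1998), 1103--1116.
\bibitem{ZhaL} L. Zhao, Large sieve inequality with characters to square moduli, \emph{Acta Arith.} 112 (2004).
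\bibitem{ZhaX} X. Zhao, Campana points on multihomogeneous diagonal hypersurfaces, arXiv:2612.32807.
\end{thebibliography}
\end{document}
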